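\documentclass[oneside, reqno]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmgeneric}{Theorem~\ref{thm:generic}}
\newtheorem*{thmvalues}{Theorem~\ref{thm:values}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Met}{\operatorname{Met}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vw}{\mathbf{w}}

\begin{document}

\title[The small-scale limit of magnitude: short proofs]
{Short proofs of two theorems on the small-scale limit of magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When a finite metric space is shrunk to a point, its magnitude usually
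tends to 1, but not always. Roff and Yoshinaga proved that the limit is 1
on a dense open set of $n$-point spaces, and that each real number
$R \geq 1$ is the limit for some finite space. We give a short,
self-contained proof of each theorem. The first follows by counting powers
of the scale parameter in a quotient of two determinants. For the second we
construct spaces, assembled from squares, for which the limit is
$1/\sin^2\theta$, where $\theta$ is the angle between two explicit vectors.
No second-order expansion is needed.
\end{abstract}

\maketitle

\section{Introduction}

Magnitude is a measure of the size of a metric space, which Leinster
derived from the Euler characteristic of categories \cite{Leinster}. For a
finite space it is often read as the number of points that can be told
apart at a given scale. This paper concerns its behaviour as the scale
tends to zero.

Let $(X,d)$ be a nonempty finite metric space. For $t>0$, write $tX$ for
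$(X,td)$ and $Z_{tX}$ for the matrix $(e^{-td(x,y)})_{x,y\in X}$. Let
$\one$ denote a column vector of ones, of whatever length is required. When
$Z_{tX}$ is invertible, the solution of $Z_{tX}\vw=\one$ is called the
\emph{weighting} of $tX$, and the \emph{magnitude} of $tX$ is the total
weight:
\[
|tX| = \one^\top \vw = \one^\top Z_{tX}^{-1}\one .
\]
The function $t\mapsto\det Z_{tX}$ is analytic on $\mathbb{R}$ and tends to
$1$ as $t\to\infty$, so its zeros are isolated. Hence $|tX|$ is defined for
all sufficiently small $t>0$. We consider only such $t$.

\subsection*{The one-point property}

If $|tX|\to 1$ as $t\to 0$, then $X$ is said to have the \emph{one-point
property}. Leinster and Meckes established it for a large class of spaces,
including the nonempty compact subsets of Euclidean space
\cite[Theorem~3.1]{LM}. On the other hand, Willerton found a six-point
space for which the limit is $6/5$ \cite[Example~2.2.8]{Leinster}.

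Roff and Yoshinaga \cite{RY} gave a five-point counterexample and proved
two general theorems: failure of the property is exceptional, and yet every
limit in $[1,\infty)$ occurs. Kamiyama has since found limits below $1$
\cite{Kamiyama}, and Pendyala has shown that one of Kamiyama's spaces has
limit $+\infty$ \cite[Theorem~3.2]{Pendyala}.

\subsection*{Summary of results}

We reprove both general theorems of Roff and Yoshinaga, assuming nothing
about magnitude beyond its definition. The first is \cite[Theorem~2.3]{RY}.

\begin{thmgeneric}
For each $n\geq 1$, the one-point property holds throughout some dense open
subset of the space of $n$-point metric spaces.
\end{thmgeneric}

The original proof writes $|tX|$ as a fraction by Cramer's rule, expands
its numerator and denominator multilinearly, and identifies their leading
terms. Yoshinaga's recent theorem on approximate continuity also rests on
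identifying leading terms \cite{Yoshinaga}. Roff and Willerton \cite{RW}
give another route, proving the stronger statement that the weighting
itself converges for a generic space.

In Section~\ref{sec:generic} we use the matrix determinant lemma, the
scalar companion of the Sherman--Morrison formula used in \cite{RW}. It
expresses $1-|tX|$ as a fraction whose numerator is visibly $O(t^n)$. Any
one nonzero Taylor coefficient of lower degree in the denominator then
suffices. There are no leading terms to match and no limit of an inverse
matrix to find. As in \cite{RY}, genericity is checked by evaluating a
polynomial at the equilateral space.

The second theorem is \cite[Theorem~3.8]{RY}.

\begin{thmvalues}
Each real number $R\geq 1$ is equal to $\lim_{t\to0}|tX|$ for some finite
metric space $X$.
\end{thmvalues}

The spaces used in \cite{RY}, and later in \cite{Kamiyama, Pendyala}, have
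two kinds of point, so their weightings are found from a $2\times2$ linear
system. The resulting formula for $|tX|$ is a fraction whose numerator and
denominator vanish at $t=0$. One imposes a condition on average distances
to make the first derivatives vanish too, and computes the terms of higher
order. In \cite{RY} this takes two applications of L'H\^opital's rule and a
separate argument that the final denominator is nonzero.

In Section~\ref{sec:values} we keep the $2\times 2$ reduction and the
closing continuity argument of \cite{RY}, but change the spaces. Ours are
chosen so that the $2\times 2$ matrix is the Gram matrix of two explicit
vectors. The numerator of $|tX|$ is then a squared length and the
denominator a squared area, and their common zero cancels before any limit
is taken. The only indeterminate form left is $(1-q^s)/(1-q)$ as $q\to1$.

Studying magnitude through Gram matrices is not a new idea. Asao and Gomi
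\cite{AG} and Devriendt \cite{Devriendt} use them to express magnitude in
terms of a circumradius, and So \cite{So} applies that description to
questions of continuity. To our knowledge, the spaces of
Section~\ref{sec:values} and the formula for their limit as a function of
an angle are new.

\section{The small-scale limit is generically equal to 1}
\label{sec:generic}

We start from a case of the matrix determinant lemma. Let
$J=\one\one^\top$ be the square matrix of ones.

\begin{lemma}\label{lem:det}
If $Z_{tX}$ is invertible, then
\begin{equation}\label{eq:det}
1-|tX| = \frac{\det(Z_{tX}-J)}{\det Z_{tX}}.
\end{equation}
\end{lemma}

\begin{proof}
If $\vw$ is the weighting, then $Z_{tX}-J=Z_{tX}(I-\vw\one^\top)$. The
matrix $\vw\one^\top$ has rank one and trace $|tX|$, so
$\det(I-\vw\one^\top)=1-|tX|$.
\end{proof}

The metrics on $\{1,\dots,n\}$ form a convex subset $\Met_n$ of
$\mathbb{R}^{n\times n}$, on which the symmetric group $\mathfrak{S}_n$
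acts by relabelling. Following \cite{RY}, by the \emph{space of $n$-point
metric spaces} we mean $\Met_n/\mathfrak{S}_n$ with the quotient topology.

\begin{theorem}\label{thm:generic}
For each $n\geq 1$, the one-point property holds throughout some dense open
subset of the space of $n$-point metric spaces.
\end{theorem}

\begin{proof}
For $X=(\{1,\dots,n\},d)$, let $P(d)$ be the coefficient of $t^{n-1}$ in
the Taylor series of $\det Z_{tX}$ at $0$. It is a polynomial in the
distances, unchanged by relabelling, so the condition $P\neq0$ defines an
open subset $U$ of $\Met_n/\mathfrak{S}_n$.

Every entry of $Z_{tX}-J$ is $O(t)$, so the numerator in \eqref{eq:det} is
$O(t^n)$. If $X\in U$, the denominator vanishes to order at most $n-1$, and
therefore $|tX|=1+O(t)$.

To see that $U$ is dense, let $d_0$ be the metric whose nonzero distances
all equal $1$. For this metric $Z_{tX}=(1-e^{-t})I+e^{-t}J$, with
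determinant
\[
(1-e^{-t})^{n-1}\bigl(1+(n-1)e^{-t}\bigr)=nt^{n-1}+O(t^n).
\]
Thus $P(d_0)=n$. Given any $d\in\Met_n$, the polynomial $P$ therefore has
only finitely many zeros on the segment from $d$ to $d_0$. This segment
lies in $\Met_n$, so $d$ is a limit of metrics with $P\neq0$.
\end{proof}

\begin{remark}
Up to sign, $P$ is the polynomial $F_n$ of \cite{RY}, so we obtain exactly
the same dense open set. The relation $C_n'=C_n+\det(d(x_i,x_j))$ in
\cite[Remark~2.4]{RY} is the degree-$n$ part of \eqref{eq:det}, once the
denominator is cleared.
\end{remark}

\section{Every real number from 1 upwards is a small-scale limit}
\label{sec:values}

Our examples are built from \emph{squares}: four-cycles with edges of
length $1$, whose vertices are coloured alternately black and white.

\begin{definition}
Let $m\geq2$ be an integer and let $s\in[0,1]$. Take $m$ disjoint squares
and one further vertex, the \emph{hub}. Connect the hub to each black
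vertex by a \emph{spoke} of length $1$, and to each white vertex by a spoke
of length $1+s$. The space $X_{m,s}$ consists of the $4m$ coloured
vertices, with distances measured by shortest paths in the whole graph
(Figure~\ref{fig:squares}).
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\foreach \e in {-1,1}{
  \draw[very thick] (2*\e,0.7)--(2*\e,-0.7)--(3.4*\e,-0.7)
    --(3.4*\e,0.7)--cycle;
  \draw (2*\e,0.7)--(0,0)--(3.4*\e,-0.7);
  \draw[dashed] (2*\e,-0.7)--(0,0)--(3.4*\e,0.7);
  \filldraw (2*\e,0.7) circle [radius=0.1];
  \filldraw (3.4*\e,-0.7) circle [radius=0.1];
  \filldraw[fill=white] (2*\e,-0.7) circle [radius=0.1];
  \filldraw[fill=white] (3.4*\e,0.7) circle [radius=0.1];
}
\node at (0,0.4) {hub};
\end{tikzpicture}
\caption{The graph defining $X_{2,s}$. Solid edges have length $1$ and
dashed edges have length $1+s$. The hub is not a point of the space.}
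\label{fig:squares}
\end{figure}

A path that passes through the hub has length at least $2$, so distances
within a square keep their usual values, $1$ and $2$. Each spoke is a
shortest path, since its length is at most $2$ and every edge has length at
least $1$. Hence the distance between vertices of different squares is the
sum of the lengths of their spokes.

Write $\angle(\mathbf{u},\mathbf{v})$ for the Euclidean angle between two
nonzero vectors.

\begin{theorem}\label{thm:angle}
Let $\vc_s=(1,-1,s,\dots,s)\in\mathbb{R}^{2m}$. Then
\[
\lim_{t\to0}|tX_{m,s}|=\frac{1}{\sin^2\angle(\one,\vc_s)}.
\]
\end{theorem}

\begin{proof}
Put $q=e^{-t}\in(0,1)$, and define vectors in $\mathbb{R}^{2m}$ by
\[
\va=(1,q,q,\dots,q),\qquad \vb=(q,1,q^{1+s},\dots,q^{1+s}).
\]
Their first two coordinates show that they are linearly independent. Fix a
point $x$ and sum $q^{d(x,y)}$ over the points $y$ of one colour. Two of
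these lie in the same square as $x$ and $2m-2$ lie elsewhere, so the sum is
\begin{alignat*}{2}
1+q^2+(2m-2)q^2&=\va\cdot\va &\qquad&\text{if $x$ and $y$ are black},\\
2q+(2m-2)q^{2+s}&=\va\cdot\vb &&\text{if their colours differ},\\
1+q^2+(2m-2)q^{2+2s}&=\vb\cdot\vb &&\text{if $x$ and $y$ are white}.
\end{alignat*}
We therefore obtain the weighting by giving each black point weight $u$ and
each white point weight $v$, where
\[
\begin{pmatrix}\va\cdot\va&\va\cdot\vb\\ \va\cdot\vb&\vb\cdot\vb\end{pmatrix}
\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}1\\1\end{pmatrix}.
\]
The determinant $\Delta>0$ of this Gram matrix is the squared area of the
parallelogram spanned by $\va$ and $\vb$, or equally of that spanned by
$\va$ and $\va-\vb$. Solving the system gives
$u+v=\|\va-\vb\|^2/\Delta$, and so
\begin{equation}\label{eq:angle}
|tX_{m,s}|=\frac{2m\,\|\va-\vb\|^2}{\Delta}
=\frac{2m}{\|\va\|^2\sin^2\angle(\va,\va-\vb)}.
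\end{equation}
As $t\to0$ we have $\va\to\one$, whence $\|\va\|^2\to2m$. Also
$(\va-\vb)/(1-q)\to\vc_s$, because $q(1-q^s)/(1-q)\to s$. Since $\one$ and
$\vc_s$ are not parallel, we may pass to the limit in \eqref{eq:angle}.
\end{proof}

\begin{example}
For $m=2$ and $s=1$, formula \eqref{eq:angle} reads
\[
|tX_{2,1}|=\frac{8(1+q^2)}{(1+q)^2(1+2q^2)}.
\]
The small-scale limit is $4/3$, corresponding to the angle $\pi/3$ between
$(1,1,1,1)$ and $(1,-1,1,1)$.
\end{example}

It remains only to vary the angle.

\begin{theorem}\label{thm:values}
Each real number $R\geq 1$ is equal to $\lim_{t\to0}|tX|$ for some finite
metric space $X$.
\end{theorem}

\begin{proof}
The cosine of $\angle(\one,\vc_s)$ depends continuously on $s$. It equals
$0$ at $s=0$ and $1-1/m$ at $s=1$. Choose $m\geq2$ with
$1-1/m\geq\sqrt{1-1/R}$. Then the cosine equals $\sqrt{1-1/R}$ for some
$s\in[0,1]$, and Theorem~\ref{thm:angle} gives
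$\lim_{t\to0}|tX_{m,s}|=R$.
\end{proof}

\begin{remark}
The parameters can be given explicitly. Evaluating the angle yields
\[
\lim_{t\to0}|tX_{m,s}|=\frac{m+m(m-1)s^2}{m+(m-1)s^2},
\]
so one may take any integer $m\geq2R$ and
\[
s=\sqrt{\frac{m(R-1)}{(m-1)(m-R)}}.
\]
We have not tried to minimize the number of points. For large $R$ these
spaces have about $8R$ points, whereas the joins in \cite{RY} need about
$4R$.
\end{remark}

\end{document}
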